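\documentclass[11pt]{article}
\usepackage[hmargin=1.3in, vmargin=1.3in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[arrow, matrix]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}
\newcommand{\pgph}{\par\medskip\refstepcounter{Thm}\noindent\textbf{\theThm}\ \ }
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\ELL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bL}{\mathbb L}
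\newcommand{\bM}{\mathbb M}
\newcommand{\bR}{\mathbb R}
\newcommand{\Ft}{\mathbf F_2}
\newcommand{\Ar}{\C^{\mathbf 2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\ro}[1]{{#1}^{\pitchfork}}
\newcommand{\lo}[1]{{}^{\pitchfork}{#1}}
\newcommand{\Sys}{\mathbf{Sys}}
\newcommand{\AWFS}{\mathbf{AWFS}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\begin{document}

\title{The algebraic small object argument for $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an $\infty$-category, Quillen's small object argument is no longer functorial, and Garner's
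algebraic refinement of it no longer converges. We develop a theory of algebraic weak
factorisation systems on arbitrary $\infty$-categories, based on a short definition of coherent
lifting operation. We prove that the left and right maps determine each other; that every small
system of arrows in a presentable $\infty$-category freely generates an algebraic weak
factorisation system, by means of an orthogonal reflection; and that those so generated are
precisely the accessible ones. We also answer a question of Garner, by exhibiting on an ordinary
complete and cocomplete category an algebraic weak factorisation system which is free but not
algebraically-free.
\end{abstract}

\section{Introduction}

A weak factorisation system (w.f.s.) asserts that certain factorisations and certain diagonal
fillers exist. An \emph{algebraic} weak factorisation system (a.w.f.s.) supplies them. In this
notion, introduced by Grandis and Tholen \cite{GT} under the name of natural w.f.s., the right
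maps are the algebras for a monad on the arrow category and the left maps are the coalgebras for
a comonad. Garner \cite{Garner} added a distributivity axiom and used the result to explain
Quillen's small object argument \cite{Quillen}: once corrected, that argument builds the free
a.w.f.s.\ on a set, or a small category, of arrows. Bourke and Garner \cite{BG1} then
characterised a.w.f.s.'s by their double categories of right maps, and showed that on a locally
presentable category the accessible ones are those generated by small double categories. Bourke
\cite{Bourke} has since recast the definition entirely in terms of lifting operations.

Much of the homotopy theory for which these tools were made is now done in $\infty$-categories.
Orthogonal factorisation systems have made that passage well \cite{HTT, AS, Juran}. For weak
ones, the problem which Garner solved comes back in a worse form. The small object argument
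still produces factorisations, but it now involves choosing representatives of homotopy classes,
and so is not visibly functorial \cite[\S 3]{MG}. We will see that in the simplest example no
functorial factorisation exists at all. Nor can the algebraic version be carried over as it
stands. Its transfinite sequence fails to converge for the single map $\emptyset \to 1$ of
spaces, and the equations relating the monad to the comonad, which are checked by hand in
\cite{Garner, BG1}, turn into infinite towers of coherences. To our knowledge there has not been
a definition of a.w.f.s.\ on an $\infty$-category.

In this paper we give such a definition and establish the main theorems about it. The first
obstacle is to say when a choice of fillers is coherently compatible with composition on both
sides. A lifting \emph{problem} between two composites does not restrict to problems between
their factors. A \emph{filler}, however, does restrict. We therefore treat the chosen fillers as
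the primary object, and ask only that they form a functor and that each problem have a
contractible space of them. All the coherences follow from this (Definition \ref{deflift}).

Our first main result, Theorem \ref{duality}, holds in every $\infty$-category $\C$. Suppose
given a notion of structured map which is closed under composition, is monadic over $\Ar$, and
satisfies a mild condition on identities. Then the maps which lift coherently against it are
comonadic over $\Ar$; the monad and comonad come from a single functorial factorisation; and
the original notion is recovered by lifting in the other direction. The comonad is obtained from
a limit computation, and we never have to write down a comultiplication or a distributive law.

Our second main result, Theorem \ref{mainthm}, is the small object argument. Any small system of
arrows between suitably small objects of a cocomplete $\infty$-category generates an a.w.f.s.\
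which is both free and algebraically-free. The system may impose equations between fillers, and
coherences of every dimension between these. On a presentable $\infty$-category, one obtains
exactly the accessible a.w.f.s.'s. The proof shows that the algebraic small object argument is a
case of the \emph{orthogonal} reflection construction, carried out in a comma $\infty$-category.
For ordinary categories the two theorems specialise to the main results of \cite{BG1}, and to
the main theorem of \cite{Garner} under its first smallness hypothesis. We do not treat its
second hypothesis, which is designed for point-set topology.

We then determine exactly when the plain small object argument in a presentable
$\infty$-category can be made functorial. We also show that accessible w.f.s.'s transfer along
adjunctions in both directions, and that cartesian fibrations are the right maps of an a.w.f.s.

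Finally, \cite{Garner} leaves open whether a free a.w.f.s.\ must be algebraically-free. The
corresponding statement for monads is true on any complete, locally small category
\cite[\S 22]{Kelly}. In the Appendix we show that for a.w.f.s.'s it is false, even for two
generating maps in an ordinary category which is complete and cocomplete.

\section{Notions of lifting}\label{Sec:lifting}

\pgph We follow \cite{HTT, HA} for $\infty$-categories. We write $\Sp$ for the
$\infty$-category of spaces, $\C(X,Y)$ for mapping spaces, and $\Ar$ for the $\infty$-category
of arrows. In this section and the next, we work in a universe large enough that $\C$ and the
other given $\infty$-categories are small.

Given $f \colon A \to B$ and $g \colon X \to Y$ in $\C$, a diagonal determines a square by the
map
\[
  \partial \colon \C(B,X) \longrightarrow \C(A,X) \times_{\C(A,Y)} \C(B,Y) = \Ar(f,g)\text.
\]
We call $f$ \emph{weakly orthogonal} to $g$ if $\partial$ is surjective on components. A
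\emph{w.f.s.}\ is a pair $(\ELL,\R)$ of weakly orthogonal, retract-closed classes such that
every map factors as an $\ELL$-map followed by an $\R$-map. By the usual retract argument each
class determines the other.

\pgph Let $\Sq(\C)$ be the simplicial $\infty$-category $[n] \mapsto \Fun([n],\C)$. A
\emph{system of arrows} in $\C$ is a simplicial $\infty$-category $\bA$ with a map
$\bA \to \Sq(\C)$. Systems form an $\infty$-category $\Sys(\C)$, whose mapping spaces we denote
by $\Map$. An object $a \in \bA_m$ has an underlying chain $a_0 \to \dots \to a_m$ in $\C$, and
we write $|a| \in \Ar$ for its composite.

We call $\bA$ a \emph{double $\infty$-category on $\C$} if $\bA_0 \to \C$ is an equivalence and
the Segal maps $\bA_m \to \bA_1 \times_\C \dots \times_\C \bA_1$ are equivalences. In that case
$\bA_1$ is an $\infty$-category of structured maps, which we call \emph{$\bA$-maps}. These have
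a coherently associative composition, with identities $1_X$. Every notion concerning systems has
a dual, obtained by replacing $\C$ and each $\bA_m$ by its opposite and reversing the ordinals.

\pgph Write $\el\bB \to \Delta^\op$ for the cocartesian fibration classified by a system $\bB$,
and $\el^\circ\bA \to \Delta^\op$ for the one classified by $[m] \mapsto \bA_m^\op$. The
constant-diagram functor $\Delta^\op \times \C \to \el\Sq(\C)$ preserves cocartesian maps and
has fibrewise right adjoints, so it has a right adjoint over $\Delta^\op$ by the dual of
\cite[7.3.2.6]{HA}. This provides a functor $\el\bB \to \C$ sending $x$ to $x_0$, and the
cocartesian map $x \to \alpha^*x$ to $x_0 \to x_{\alpha(0)}$. Dually, the last vertex gives a
functor $\el^\circ\bA \to \C^\op$. We thus obtain
\[
  \Fill \colon \el^\circ\bA \times \el\bB \to \Sp\text, \qquad
  \Fill(a,x) = \C(a_m, x_0) \quad (a \in \bA_m,\ x \in \bB_n)\text.
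\]

\begin{Defn}\label{deflift}
An \emph{$(\bA,\bB)$-lifting operation} is a functor
$S \colon \el^\circ\bA \times \el\bB \to \Sp$ with a natural transformation $S \to \Fill$ such
that, for all $a \in \bA_m$ and $x \in \bB_n$,
\begin{equation}\tag{L}\label{L}
  S(a,x) \longrightarrow \C(a_m,x_0) \xrightarrow{\ \partial\ } \Ar(|a|,|x|)
  \quad\text{is an equivalence.}
\end{equation}
\end{Defn}

Any map over $\Fill$ between lifting operations is invertible, so that they form a space
$\Lift(\bA,\bB)$. Inverting \eqref{L} gives a section $\phi_{a,x}$ of $\partial$, natural in
$a \in \bA_m$ and $x \in \bB_n$. We say that a point $j$ in the image of $S(a,x)$ is a
\emph{chosen filler} for $(a,x)$; it satisfies $\phi_{a,x}(\partial j) \simeq j$.

For ordinary double categories, $S$ is the subfunctor of $\Fill$ consisting of the chosen
fillers. Its closure under the face maps says that the chosen filler against a composite is
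found by lifting against one factor at a time. We thus recover the double-categorical lifting
operations of \cite[\S 6]{BG1}.

\begin{Prop}\label{adjunction}
For all systems $\bA$ and $\bB$ there are systems $\ro\bA$ and $\lo\bB$, with natural
equivalences
\[
  \Map(\bA, \lo\bB) \simeq \Lift(\bA,\bB) \simeq \Map(\bB, \ro\bA)\text.
\]
\end{Prop}
\begin{proof}
The total $\infty$-category of a cocartesian fibration is a weighted colimit of the classifying
functor \cite[Theorem 1.1]{GHN}. Hence $\el^\circ\bA \times \el\bB$ preserves colimits in each
variable, and $\Fun(\el^\circ\bA \times \el\bB, \Sp)/\Fill$ takes them to limits. Condition
\eqref{L} is imposed one object at a time, and every object of a colimit of $\infty$-categories
comes from some term of the diagram. So $\Lift$ takes colimits in each variable to limits. As
$\Sys(\C)$ is presentable, $\Lift$ is representable in each variable \cite[5.5.2.2]{HTT}.
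\end{proof}

\pgph\label{gluing} To describe $\ro\bA$, let $N \colon \Ar \to \Fun(\el^\circ\bA,\Sp)$ be given
by $(Ng)(a) = \C(a_m,\dom g)$. Let $\Gl(\bA)$ be the comma $\infty$-category whose objects
$(S,g)$ consist of an arrow $g$, a functor $S \colon \el^\circ\bA \to \Sp$ and a map $S \to Ng$.
Call $(S,g)$ \emph{local} if each composite $S(a) \to (Ng)(a) \to \Ar(|a|,g)$ is an equivalence.

\begin{Prop}\label{describe}
For any system $\bA$, the system $\ro\bA$ is a double $\infty$-category on $\C$, and
$(\ro\bA)_1$ is equivalent over $\Ar$ to the full subcategory of local objects in $\Gl(\bA)$.
\end{Prop}
\begin{proof}
A functor $x \colon \I \to \Fun([n],\C)$ makes $[k] \mapsto \Delta([k],[n]) \times \I$ into a
system $\Delta^n \times \I$, and the space of lifts of $x$ to $(\ro\bA)_n$ is
$\Lift(\bA, \Delta^n \times \I)$. Since $\el(\Delta^n \times \I) = (\Delta/[n])^\op \times \I$,
we may view $S$ and $\Fill$ as functors from $(\Delta/[n])^\op$ to
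$\Fun(\el^\circ\bA \times \I, \Sp)$.

The intervals $[i,j] \subseteq [n]$ span a full reflective subcategory of $\Delta/[n]$, the
reflection of $\sigma \colon [k] \to [n]$ being $[\sigma(0),\sigma(k)]$. The units preserve
first and last vertices. They are therefore inverted by $\Fill$ and, because of \eqref{L}, by
every lifting operation. So a lifting operation amounts to a map $S \to \Fill$ of functors on
intervals which satisfies \eqref{L} at each interval.

Let $j - i \geqslant 2$, and suppose \eqref{L} holds at all intervals shorter than $[i,j]$. Then
\begin{align*}
  S[i,i+1] \times_{S[i+1,i+1]} S[i+1,j]
  &\simeq \C(a_0,x_i) \times_{\C(a_0,x_{i+1})} S[i+1,j] \\
  &\simeq \C(a_0,x_i) \times_{\C(a_0,x_j)} \C(a_m,x_j)\text,
\end{align*}
so \eqref{L} holds at $[i,j]$ just when the map from $S[i,j]$ to this pullback is invertible. By
induction, $S$ satisfies \eqref{L} everywhere just when it does so on intervals of length at
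most $1$ and is right Kan extended from these. The functor $\Fill$ is right Kan extended from
them too. At an interval of length $0$, condition \eqref{L} says that $S \to \Fill$ is
invertible.

It follows that $\Lift(\bA,\Delta^n \times \I)$ is the product, over $0 \leqslant i < n$, of the
spaces of maps $S[i,i+1] \to \Fill[i,i+1]$ satisfying \eqref{L}. This is natural in $\I$. The
case $n = 0$ gives $(\ro\bA)_0 \simeq \C$, the case $n = 1$ identifies $(\ro\bA)_1$, and the
general case is the Segal condition.
\end{proof}

\begin{Ex}\label{catofarrows}
We regard an $\infty$-category of arrows $\J \to \Ar$, and in particular a set of maps, as the
system $\Delta^1 \times \J$. A map from it to $\bA$ is a functor $\J \to \bA_1$ over $\Ar$.
Applying the reduction just made in both variables, we find that a $\ro\J$-map is an arrow $g$
with a section of $\partial \colon \C(\cod j, \dom g) \to \Ar(j,g)$, natural in $j \in \J$. For
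ordinary categories this is the category $\ro\J$ of \cite{Garner}.
\end{Ex}

\begin{Defn}
For a system $\bE$, let $\ell \colon \bE_n \to \bE_0$ be the last-vertex functor and
$s \colon \bE_0 \to \bE_n$ the degeneracy, so that $\ell s = 1$. We call $\bE$
\emph{right-connected} if $\ell \colon \bE_n(z, sw) \to \bE_0(\ell z, w)$ is always an
equivalence, so that $\ell \dashv s$. The dual notion is \emph{left-connected}.
\end{Defn}

The terminology is that of \cite{BG1}. For a double $\infty$-category, the Segal condition
reduces this to the case $n = 1$: a map of $\bE$-maps $x \to 1_Y$ is the same thing as a map
$x_1 \to Y$.

\begin{Prop}\label{formal}
The double $\infty$-category $\ro\bA$ is right-connected, and $U \colon (\ro\bA)_1 \to \Ar$ is
conservative. If the image under $U$ of a diagram has a colimit preserved by every
$\Ar(|a|,\thg)$, then the diagram has a colimit preserved by $U$. Consequently $U$ is monadic as
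soon as it has a left adjoint.
\end{Prop}
\begin{proof}
The only local object over $1_Y$ is $(N1_Y,1_Y)$, and the space of maps into it from $(S,g)$ is
$\Ar(g,1_Y) \simeq \C(\cod g, Y)$. Conservativity is immediate from the definition of locality.
Colimits in $\Gl(\bA)$ are computed separately in $S$ and in $g$, so a colimit of local objects
is local under the stated hypothesis. This applies to $U$-split simplicial objects, and the last
claim follows from the monadicity theorem \cite[4.7.3.5]{HA}.
\end{proof}

\section{Algebraic weak factorisation systems}\label{Sec:awfs}

A \emph{functorial factorisation} is a section of the composition functor
$\Fun([2],\C) \to \Ar$. We write its value at $g \colon X \to Y$ as
$X \xrightarrow{\lambda_g} Kg \xrightarrow{\rho_g} Y$. We can now state our first main result,
which makes no assumption on $\C$.

\begin{Thm}\label{duality}
The operations $\lo{(\thg)}$ and $\ro{(\thg)}$ restrict to mutually inverse anti-equivalences
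between
\begin{enumerate}[(i)]
\item right-connected double $\infty$-categories $\bR$ on $\C$ with $\bR_1 \to \Ar$ monadic; and
\item left-connected double $\infty$-categories $\bL$ on $\C$ with $\bL_1 \to \Ar$ comonadic.
\end{enumerate}
If $\bL$ and $\bR$ correspond, there is a functorial factorisation for which the unit of the
monad is $(\lambda_g,1) \colon g \to \rho_g$ and the counit of the comonad is
$(1,\rho_g) \colon \lambda_g \to g$.
\end{Thm}

\begin{Defn}
An \emph{a.w.f.s.}\ on $\C$ is a corresponding pair $(\bL,\bR)$. These form an $\infty$-category
$\AWFS(\C)$, in which the space of maps $(\bL,\bR) \to (\bL',\bR')$ is
$\Map(\bL,\bL') \simeq \Map(\bR',\bR)$.
\end{Defn}

The retracts of $\bL$-maps and of $\bR$-maps form the \emph{underlying w.f.s.}\ of $(\bL,\bR)$:
the lifting operation provides fillers, and the Theorem provides factorisations.

\begin{Exs}\label{exs}\hfill
\begin{enumerate}[(i)]
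\item The right class of an orthogonal factorisation system spans a reflective full subcategory
  of $\Ar$ which contains the identities and is closed under composition. It therefore defines
  an a.w.f.s.
\item Let $\C$ be an ordinary category. Then $\bR_1$ is equivalent to an Eilenberg--Moore
  category. Isomorphisms lift uniquely along the forgetful functor of the latter, so the
  simplicial structure of $\bR$, and any map between two such, can be made strict in a unique
  way. By \cite[\S\S 2--3]{BG1}, passing to algebras identifies a.w.f.s.'s in the classical
  sense, and their morphisms, with right-connected, strictly monadic double categories on $\C$.
  Moreover $\lo\bR$ is then the double category of coalgebras \cite[\S 6]{BG1}. So $\AWFS(\C)$
  is equivalent to the category of natural w.f.s.'s of \cite{Garner}, with the same left and
  right maps.
\end{enumerate}
\end{Exs}

The rest of this section proves Theorem \ref{duality}. We start with the way in which
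right-connectedness disposes of higher coherences.

\begin{Lemma}\label{rigid}
Let $\bE$ be a right-connected system of arrows in $\D$, and let $H \colon \D \to \Sp$ be any
functor. Then restriction is an equivalence
\[
  \lim_{z \in \el\bE} H(z_0) \longrightarrow \lim_{z \in \bE_0} H(z_0)\text.
\]
\end{Lemma}
\begin{proof}
Let $\D_H \to \D$ be the left fibration classified by $H$. For a chain
$z \colon \Delta^n \to \D$, the space of lifts of $z$ to $\D_H$ is $H(z_0)$. Let $M(z)$ be the
space of lifts of its restriction to $\partial\Delta^n$, and $\mu_z \colon H(z_0) \to M(z)$ the
restriction map. We claim that if a map of chains $z \to z'$ is invertible at the last vertex,
then the square $\mu_z \to \mu_{z'}$ is a pullback.

This is clear for $n = 0$. For $n \geqslant 1$, the boundary $\partial\Delta^n$ is obtained by
gluing the $0$th face to $\Lambda^n_0$, and $\{0\} \to \Lambda^n_0$ is left anodyne. Hence
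$M(z) \simeq H(z_0) \times_{M(d_0z)} H(z_1)$, and $\mu_z$ is, naturally in $z$, a pullback of
the diagonal of $\mu_{d_0z} \colon H(z_1) \to M(d_0z)$. The claim follows by induction.

Now the limit over $\el\bE$ is the space of sections of the simplicial map
$\bE' = \bE \times_{\Sq(\D)} \Sq(\D_H) \to \bE$. It is the limit of a tower of spaces
$\Gamma_n$, where $\Gamma_n$ consists of the sections defined in degrees at most $n$, and
$\Gamma_0$ is the limit over $\bE_0$. We show that each $\Gamma_n \to \Gamma_{n-1}$ is an
equivalence. By Reedy induction \cite[\S A.2.9]{HTT}, its fibres are the spaces of fillers of
squares
\[
\xymatrix{
  L_n\bE \ar[r] \ar[d] & \bE'_n \ar[d] \\
  \bE_n \ar[r] & \bE_n \times_{M_n\bE} M_n\bE'
}
\]
over $\bE_n$, where $L_n$ and $M_n$ denote latching and matching objects. The right-hand side is
a map of left fibrations over $\bE_n$, given on fibres by $\mu_z$. Its pullback along the bottom
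is classified by a functor $T \colon \bE_n \to \Sp$ whose value at $z$ is a fibre of $\mu_z$.
The space of fillers is a fibre of $\lim_{\bE_n} T \to \lim_{L_n\bE} T$.

By the claim, $T$ inverts the units $z \to s\ell z$, so $T \simeq T_0\ell$ with $T_0 = Ts$. Each
$\ell \colon \bE_m \to \bE_0$ is a left adjoint, and so restriction along it does not change
limits. Moreover $L_n\bE$ is the colimit of the $\bE_m$ over the poset of non-identity
surjections $[n] \to [m]$. This poset is contractible, because $[n] \to [0]$ factors through
each of its elements, and the degeneracies commute with $\ell$. Hence both $\lim_{\bE_n} T$ and
$\lim_{L_n\bE} T$ are equivalent, by restriction, to $\lim_{\bE_0} T_0$.
\end{proof}

\pgph\label{setup} Until the end of Proposition \ref{cofree}, let $\bR$ be a right-connected
double $\infty$-category on $\C$ for which $U \colon \bR_1 \to \Ar$ has a left adjoint $F$.
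Since
\[
  \C(\cod Fg, Z) \simeq \bR_1(Fg,1_Z) \simeq \Ar(g,1_Z) \simeq \C(\cod g, Z)\text,
\]
the unit is invertible on codomains. It thus has the form
$\eta_g = (\lambda_g,1) \colon g \to \rho_g$ for a functorial factorisation.

Each functor $|\thg| \colon \bR_n \to \Ar$ then has a left adjoint $F_n$ whose unit is
invertible on codomains. Indeed $F_0 = \cod$, and $F_{n+1}g$ is the chain $F_n\lambda_g$
followed by $Fg$. For if $g \colon X \to Y$, and $x \in \bR_{n+1}$ is $x' \in \bR_n$ followed by
$x'' \in \bR_1$, then
\begin{align*}
  \bR_{n+1}(F_{n+1}g, x) &\simeq \Ar(\lambda_g,|x'|) \times_{\C(Kg,x_n)} \bR_1(Fg,x'') \\
  &\simeq \C(X,x_0) \times_{\C(X,x_n)} \Ar(g,|x''|) \simeq \Ar(g,|x|)\text.
\end{align*}

\pgph\label{defE} Fix $g \colon X \to Y$. We will make $\lambda_g$ into a $\lo\bR$-map by
considering all the factorisations of $g$ through chains of $\bR$-maps. The pullback
$X/\bR = \bR \times_{\Sq(\C)} \Sq(X/\C)$ is a right-connected double $\infty$-category on
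$X/\C$. Let $\bE_n$ be the fibre over $g$ of the last-vertex functor $(X/\bR)_{n+1} \to X/\C$.
An object of $\bE_n$ is thus a factorisation
\[
  X \longrightarrow z_0 \longrightarrow \dots \longrightarrow z_n \longrightarrow Y
\]
of $g$ in which every map but the first is an $\bR$-map. Letting the simplicial operators act on
the $z_i$ makes $\bE$ a simplicial $\infty$-category. Forgetting $Y$ gives a map
$\bE \to X/\bR$, by which we regard $\bE$ as a system in $X/\C$. Forgetting $X$ as well gives
$\pi \colon \bE \to \bR$. We write $t \in \bE_0$ for the factorisation of $g$ through $1_Y$.

\begin{Lemma}\label{Eprops}\hfill
\begin{enumerate}[(i)]
\item The system $\bE$ is right-connected.
\item $\bE_0$ has the initial object $q_0 = (\lambda_g, Fg)$, and $\bE_n$ has the initial object
  $q_n$ with $\pi q_n = F_n\lambda_g$ and $\ell q_n = q_0$.
\item There is a cone $k_z \colon Kg \to z_0$ in $X/\C$, indexed by $z \in \el\bE$, such that
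  $k_{q_0} = 1$. Every functor $H \colon X/\C \to \Sp$ sends it to a limit cone.
\item If $P \colon \el\bE \to \Sp$ inverts the cocartesian maps $z \to \ell z$, then
  $\lim P \to P(t)$ is an equivalence.
\end{enumerate}
\end{Lemma}
\begin{proof}
The Segal condition gives $\bE_n \simeq (X/\bR)_n \times_{X/\C} \bE_0$, and so
\begin{equation}\label{homE}
  \bE_n(z,w) \simeq (X/\bR)_n(z,w) \times_{(X/\C)(z_n,w_n)} \bE_0(\ell z,\ell w)\text.
\end{equation}
If $w$ is in the image of $s$, the first leg of this pullback is invertible because $X/\bR$ is
right-connected. This proves (i).

The $\infty$-category $\bE_0$ is the full subcategory of $g \downarrow U$ on the squares which
are invertible on codomains. It contains the initial object $\eta_g$, which is $q_0$. If
$z = q_n$, the first leg of \eqref{homE} is invertible by the universal property of
$F_n\lambda_g$, so that $\bE_n(q_n,w)$ is contractible. This proves (ii).

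By (i), (ii) and Lemma \ref{rigid}, evaluation at $q_0$ is an equivalence
$\lim_{\el\bE} H(z_0) \to H(Kg)$ for every $H$. Taking $H = (X/\C)(Kg,\thg)$ gives the cone $k$.
For general $H$, the map $H(Kg) \to \lim H(z_0)$ induced by $k$ is a section of this
equivalence, and so is an equivalence. This proves (iii).

For (iv), repeating the final vertex $Y$ defines functors $\bE_n \to \bE_{n+1}$, natural in
$[n]$. They give an endofunctor $\tau$ of $\el\bE$ lying over $[n] \mapsto [n] \star [0]$.
Restriction to $[n]$ and to $[0]$ gives natural transformations $\tau \to 1$ and
$\tau \to \mathrm{const}_t$, and $P$ inverts the second. Let $\psi$ be the composite
\[
  P(t) \longrightarrow \lim \mathrm{const}_{P(t)} \xleftarrow{\ \simeq\ } \lim P\tau
  \longrightarrow \lim P\text.
\]
Restriction along $\tau$ followed by $\tau \to \mathrm{const}_t$ is restriction along
$\mathrm{const}_t$, and followed by $\tau \to 1$ it is the identity. Hence
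$\psi \circ \mathrm{ev}_t \simeq 1$. The other composite $\mathrm{ev}_t \circ \psi$ is the
zigzag $P(t) \leftarrow P(\tau t) \to P(t)$ given by the two faces of the degenerate edge
$\tau t = st$. Both maps are retractions of $P(t) \to P(st)$, and the first is invertible, so
both are.
\end{proof}

\begin{Prop}\label{cofree}
The functor $(\lo\bR)_1 \to \Ar$ has a right adjoint $G$, whose counit at $g$ is
$\epsilon_g = (1,\rho_g) \colon \lambda_g \to g$. The identity of $Kg$ is a chosen filler for
$(Gg,Fg)$.
\end{Prop}
\begin{proof}
By the dual of Proposition \ref{describe}, a $\lo\bR$-map $(f,S)$ consists of
$f \colon A \to B$, a functor $S \colon \el\bR \to \Sp$, and natural maps $S(x) \to \C(B,x_0)$
which induce equivalences $S(x) \simeq \Ar(f,|x|)$. The space of maps $(f,S) \to (f',S')$ is
\begin{equation}\label{homL}
  \Ar(f,f') \times_{\Nat(S',\,\C(B,(\thg)_0))} \Nat(S',S)\text.
\end{equation}

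Let $S_g$ be the left Kan extension of the terminal functor along
$\pi \colon \el\bE \to \el\bR$. The cone $k$ of Lemma \ref{Eprops} transposes to natural maps
$S_g(x) \to \C(Kg,x_0)$. We first check that $Gg := (\lambda_g,S_g)$ is a $\lo\bR$-map.

Since $\pi$ preserves cocartesian maps, the Kan extension is computed in the fibres over
$\Delta^\op$: for $x \in \bR_n$, the comma $\infty$-category formed in the fibre is reflective,
hence cofinal, in $\pi \downarrow x$. As $q_n$ is initial in $\bE_n$, the restriction of $S_g$
to $\bR_n$ is represented by $\pi q_n = F_n\lambda_g$. The map $S_g(x) \to \Ar(\lambda_g,|x|)$
is therefore determined by the square $\partial k_{q_n} \colon \lambda_g \to |F_n\lambda_g|$.
Its top edge is the structure map $X \to (q_n)_0$, and a square with this top edge amounts to a
map $Kg \to (q_n)_n = Kg$ under $X$. By naturality of $k$ along $q_n \to \ell q_n = q_0$, this
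map is $k_{q_0} = 1$. So the square is the unit of $F_n \dashv |\thg|$, and
$S_g(x) \to \Ar(\lambda_g,|x|)$ is an equivalence, as required.

Next we prove the universal property. Let $(f,S)$ be any $\lo\bR$-map, and define
$H \colon X/\C \to \Sp$ by $H(Z) = \Ar(f, X \to Z)$. By \eqref{homL} and Lemma
\ref{Eprops}(iii), the space of maps $(f,S) \to Gg$ is
\[
  H(Kg) \times_{\lim_z \C(B,z_0)} \lim_z S(\pi z) \;\simeq\; \lim_{z \in \el\bE} P(z)\text,
\]
where
\[
  P(z) = H(z_0) \times_{\C(B,z_0)} S(\pi z) \simeq \C(A,X) \times_{\C(A,z_0)} S(\pi z)\text.
\]
Since $S(\pi z) \simeq \C(A,z_0) \times_{\C(A,z_n)} \C(B,z_n)$, the map
\[
  P(z) \longrightarrow P(\ell z) \simeq \C(A,X) \times_{\C(A,z_n)} \C(B,z_n)
\]
is an equivalence. So Lemma \ref{Eprops}(iv) gives
$\lim P \simeq P(t) \simeq H(Y) = \Ar(f,g)$. This equivalence is the projection to
$H(Kg) = \Ar(f,\lambda_g)$ followed by $H(k_t)$. Naturality of $k$ along $q_0 \to t$ shows that
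$k_t = \rho_g$, so $H(k_t)$ is composition with $\epsilon_g$. Thus $\epsilon_g$ exhibits $Gg$ as
cofree on $g$.

Finally, $z = \tau q_0 \in \bE_1$ has $\pi z = Fg$, so it gives a point of $S_g(Fg)$ lying over
$k_z$. Naturality along $\tau q_0 \to q_0$ gives $k_z = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Let $\bR$ be as in (i), and put $\bL = \lo\bR$. By Proposition \ref{cofree} and the duals of
Propositions \ref{describe} and \ref{formal}, $\bL$ is as in (ii). Dually, $\bR' = \ro\bL$ is as
in (i). The dual of Proposition \ref{cofree} says more precisely that the free $\bR'$-map $F'g$
again has unit $\eta_g \colon g \to \rho_g$, and that $1_{Kg}$ is a chosen filler for
$(Gg,F'g)$. We must show that the canonical map $\Phi \colon \bR \to \bR'$ is invertible. By the
Segal condition it suffices to do so in degree $1$. Note that the canonical $(\bL,\bR)$-lifting
operation is the restriction along $\Phi$ of the canonical $(\bL,\bR')$-lifting operation.

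Let $\theta \colon F'g \to \Phi Fg$ be the map whose underlying square satisfies
$\theta\eta_g \simeq \eta_g$. It is invertible on codomains. The square
$u = \eta_g\epsilon_g \colon \lambda_g \to \rho_g$ is $\partial(1_{Kg})$, and satisfies
$\theta u \simeq u$. By naturality of chosen fillers,
\[
  \dom\theta \simeq \dom\theta \circ \phi_{Gg,F'g}(u) \simeq \phi_{Gg,\Phi Fg}(\theta u)
  \simeq \phi_{Gg,Fg}(u) \simeq 1_{Kg}\text.
\]
So $\theta$ is invertible.

Thus $\Phi$ commutes with the forgetful functors and preserves free objects, and is therefore
fully faithful on maps out of free objects. Every $\bR$-map is the colimit of its bar
resolution, a $U$-split simplicial diagram of free objects \cite[\S\S 4.7.2--4.7.3]{HA}, and
$\Phi$ preserves this colimit. So $\Phi$ is fully faithful. The bar resolution of an $\bR'$-map
now lifts to a $U$-split simplicial object of $\bR_1$, whose colimit is a preimage. So $\Phi$ is
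an equivalence. Together with its dual, this proves the first assertion.

For the second, the counit of $G$ and the unit of $F$ each give a functorial factorisation. The
chosen fillers $\phi_{Gg,Fg}(\eta_g\epsilon_g)$ form a natural map from the first to the second,
and we have seen that its components are invertible.
\end{proof}

\begin{Rk}\label{fibrewise}
The bar resolutions in this proof have constant codomain. So in place of monadicity, it is
enough to assume in (i) that $U$ is a conservative right adjoint, and that $U$-split simplicial
objects with constant codomain have colimits preserved by $U$.
\end{Rk}

\section{Constructing free algebraic w.f.s.'s}\label{Sec:free}

\pgph Let $\bJ$ be a system and $(\bL,\bR)$ an a.w.f.s. By Proposition \ref{adjunction}, a map
$\bJ \to \bL$ is the same as a map $\bR \to \ro\bJ$. Following \cite{Garner}, we make two
definitions.

\begin{Defn}\label{deffree}
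A map $\bJ \to \bL$ exhibits $(\bL,\bR)$ as \emph{free} on $\bJ$ if
$\Map(\bL,\bL') \to \Map(\bJ,\bL')$ is an equivalence for every a.w.f.s.\ $(\bL',\bR')$. It
exhibits $(\bL,\bR)$ as \emph{algebraically-free} on $\bJ$ if $\bR \to \ro\bJ$ is an
equivalence.
\end{Defn}

The map in the first condition is equally
\begin{equation}\label{freeR}
  \Map(\bR',\bR) \longrightarrow \Map(\bR',\ro\bJ)\text,
\end{equation}
so algebraically-free implies free. One may think of $\bJ$ as a presentation. Its
$1$-simplices specify operations, its $2$-simplices specify equations between them, and its
higher simplices specify coherences.

From now on we distinguish small from large. An a.w.f.s.\ or a functorial factorisation on a
presentable $\infty$-category is \emph{accessible} if the functor $K$ is.

\begin{Thm}\label{mainthm}
Let $\C$ be a locally small, cocomplete $\infty$-category and $\kappa$ a regular cardinal. Let
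$\bJ$ be a small system of arrows such that $\bJ_0 \to \C$ takes values in $\kappa$-compact
objects. Then the free a.w.f.s.\ on $\bJ$ exists and is algebraically-free, and its functorial
factorisation preserves $\kappa$-filtered colimits.

If $\C$ is presentable, then the free a.w.f.s.\ on every small system exists, and an a.w.f.s.\
is of this form if and only if it is accessible.
\end{Thm}

We begin with existence. As in Kelly's treatment of algebras for an endofunctor \cite{Kelly},
the idea is to pass to a comma category in which structure becomes property.

\begin{Prop}\label{reflect}
Under the hypotheses of the first part of Theorem \ref{mainthm}, the $\ro\bJ$-maps are the
objects of $\Gl(\bJ)$ orthogonal to a small set of maps between $\kappa$-compact objects, and
they form a reflective subcategory.
\end{Prop}
\begin{proof}
Since $\C$ is locally small, we may form $\Gl(\bJ)$ using small spaces. It is then locally small
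and cocomplete, with colimits computed componentwise. For $a \in \bJ_m$, let $y_a$ be the
functor on $\el^\circ\bJ$ represented by $a$. The identity of $a_m$ gives a map
$y_a \to N1_{a_m}$, and the evident square $|a| \to 1_{a_m}$ gives
\[
  w_a \colon (\emptyset, |a|) \longrightarrow (y_a, 1_{a_m})\text.
\]
Mapping $w_a$ into $(S,g)$ yields precisely $S(a) \to \Ar(|a|,g)$. So an object is local just
when it is orthogonal to every $w_a$. The same formula shows that the domain and codomain of
$w_a$ are $\kappa$-compact.

The rest is the usual orthogonal reflection. Close the set of the $w_a$ under codiagonals, to
obtain a set $W$ of maps between $\kappa$-compact objects. Local objects are orthogonal to $W$.
Conversely, suppose that all maps into $Z$ extend along the members of $W$. Then $Z$ is local,
because a map of spaces is an equivalence if it and all its iterated diagonals are surjective on
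components. Given $Z_0$, form a continuous chain $(Z_\alpha)_{\alpha \leqslant \kappa}$ in which
$Z_{\alpha+1}$ is obtained by pushing out each $w \in W$ along a representative of every
homotopy class of maps $\dom w \to Z_\alpha$. By compactness $Z_\kappa$ has the extension
property, and so is local. Every local object is orthogonal to $Z_0 \to Z_\kappa$, which is
therefore a reflection.
\end{proof}

For the converse we must replace a large system by a small one.

\begin{Lemma}\label{dense}
Let $\bA$ be a system in a presentable $\C$. Suppose that each $\bA_m$ is $\kappa$-accessible,
that each $\bA_m \to \Fun([m],\C)$ preserves $\kappa$-filtered colimits, and that the simplicial
operators preserve $\kappa$-filtered colimits and $\kappa$-compact objects. Let $\bA^\kappa$ be
the small system of $\kappa$-compact objects. Then $\ro\bA \to \ro{(\bA^\kappa)}$ is an
equivalence.
\end{Lemma}
\begin{proof}
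Call a functor on $\el^\circ\bA$ \emph{continuous} if it takes $\kappa$-filtered colimits in
each $\bA_m$ to limits. By \cite[Theorem 1.1]{GHN}, $\Fun(\el^\circ\bA,\Sp)$ is a limit of
$\infty$-categories $\Fun(\bA_m^\op, \Fun((\Delta/[k])^\op,\Sp))$, indexed by the maps
$[k] \to [m]$. As the simplicial operators preserve $\kappa$-filtered colimits, the continuous
functors form the limit of the subcategories of functors which take $\kappa$-filtered colimits
in $\bA_m$ to limits. Applying \cite[5.3.5.10]{HTT} to each term, we see that restriction is an
equivalence from continuous functors to $\Fun(\el^\circ\bA^\kappa,\Sp)$.

Now $Ng$ is continuous, and each $\Ar(|\thg|,g)$ takes $\kappa$-filtered colimits in $\bA_m$ to
limits. So $(S,g)$ is local just when $S$ is continuous and its restriction to $\bA^\kappa$ is
local. The result follows from Proposition \ref{describe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
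The projection $\Gl(\bJ) \to \Ar$ has the left adjoint $g \mapsto (\emptyset,g)$. So by
Proposition \ref{reflect}, $U \colon (\ro\bJ)_1 \to \Ar$ has a left adjoint. By Proposition
\ref{formal}, $\ro\bJ$ is right-connected, and $U$ is monadic and preserves $\kappa$-filtered
colimits. Theorem \ref{duality} now makes $\ro\bJ$ the right half of an a.w.f.s., which is
algebraically-free and hence free. In a presentable $\C$, any small set of objects consists of
$\kappa$-compact ones for some $\kappa$, so this applies to every small system.

Conversely, let $(\bL,\bR)$ be accessible. The coalgebras for an accessible comonad on a
presentable $\infty$-category form a presentable $\infty$-category
\cite[Proposition 3.8]{Ramzi}, so $\bL_1$ is presentable. Each $\bL_m$ is an iterated pullback
of presentable $\infty$-categories along cocontinuous functors. It is therefore presentable, and
$\bL_m \to \Fun([m],\C)$ is cocontinuous and conservative \cite[5.5.3.13]{HTT}. Hence the
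simplicial operators are cocontinuous. Choose $\kappa$ so that every $\bL_m$ is
$\kappa$-accessible and the right adjoints of these countably many operators preserve
$\kappa$-filtered colimits. The operators then preserve $\kappa$-compact objects, and Lemma
\ref{dense} gives $\bR \simeq \ro\bL \simeq \ro{(\bL^\kappa)}$.
\end{proof}

\section{Comparison with the small object argument}\label{Sec:compare}

\pgph We first compare our construction with the transfinite sequence of \cite{Garner}. For
ordinary categories the two give the same result, by the universal property. In $\Sp$ they do
not. Take $J = \{\emptyset \to 1\}$. A $\ro J$-map is a map with a section, and the free
a.w.f.s.\ factors $X \to Y$ through $X + Y$. In particular it factors $\emptyset \to 1$ through
$1$.

For this arrow, Garner's sequence begins with $X_0 = \emptyset$ and $X_1 = 1$. It continues with
coequalisers $X_\alpha + 1 \rightrightarrows X_{\alpha+1} + 1 \to X_{\alpha+2}$, in which the
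two maps agree on $X_\alpha$, and join the new point to an old one. Formed in $\Sp$, these give
\[
  X_{\alpha+2} \simeq X_{\alpha+1} +_{X_\alpha} (X_\alpha \times S^1)\text.
\]
Thus $X_2 \simeq 1$ but $X_3 \simeq S^1$, and the sequence never converges. A similar
correction is needed for Kelly's construction of orthogonal factorisations \cite[\S 2.3]{AS}.

\pgph We turn to Quillen's argument. For a set $J$ of maps in a presentable $\infty$-category,
it yields a w.f.s.\ whose right class consists of the maps weakly right orthogonal to $J$
\cite[\S 3]{MG}. In an ordinary category this always underlies the free a.w.f.s.\ on $J$,
because surjections of sets split. In an $\infty$-category it does so exactly when it is
functorial at all.

\begin{Prop}\label{functorial}
Let $(\ELL,\R)$ be the w.f.s.\ generated by a set $J$ of maps in a presentable
$\infty$-category. The following are equivalent:
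\begin{enumerate}[(i)]
\item $(\ELL,\R)$ admits a functorial factorisation;
\item for all $j \in J$ and $r \in \R$, the map $\partial \colon \C(\cod j,\dom r) \to \Ar(j,r)$
  has a section;
\item for all $j \in J$ and all small spaces $T$, the tensor $T \otimes j$ lies in $\ELL$;
\item $(\ELL,\R)$ underlies the free a.w.f.s.\ on $J$.
\end{enumerate}
\end{Prop}
\begin{proof}
Assume (i), and write $Lg = \lambda_g$ and $\epsilon_g = (1,\rho_g) \colon Lg \to g$. For
$f \in \ELL$, lifting $f$ against $\rho_f$ gives a section $\sigma$ of $\epsilon_f$. For
$r \colon X \to Y$ in $\R$, lifting $\lambda_r$ against $r$ gives a map $p \colon Lr \to 1_X$
whose composite with $1_X \to r$ is $\epsilon_r$. By naturality of $\epsilon$, the map
\begin{equation}\label{section}
  \Ar(f,r) \longrightarrow \Ar(f,1_X) \simeq \C(\cod f, X)\text, \qquad
  u \mapsto p \circ Lu \circ \sigma
\end{equation}
is a section of $\partial$. This gives (ii).

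A square $T \otimes j \to r$ is a map $T \to \Ar(j,r)$, and a filler is a lift of it through
$\partial$. So (ii) implies (iii), and the converse follows on taking $T = \Ar(j,r)$. By Example
\ref{catofarrows}, (ii) says that every map in $\R$ underlies a $\ro J$-map. Since every
$\ro J$-map lies in $\R$, this gives (iv). Finally, (iv) implies (i) by Theorem \ref{duality}.
\end{proof}

\begin{Ex}
In $\Sp$, the maps $S^{k-1} \to 1$ for $0 \leqslant k \leqslant n$ generate the w.f.s.\ whose
factorisations are the relative CW approximations of dimension at most $n$. The map
$1 \to S^{n+1}$ lies in its right class and has no section, so (ii) fails for
$j \colon \emptyset \to 1$. These approximations therefore cannot be made functorial by any
method.
\end{Ex}

The same formula shows that no accessible factorisation escapes the algebraic theory. The
argument is the one used for ordinary categories in \cite{Rosicky, HKRS}.

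\begin{Prop}\label{accwfs}
Let $(\ELL,\R)$ be a w.f.s.\ on a presentable $\infty$-category with an accessible functorial
factorisation. Then there is an accessible a.w.f.s.\ $(\bL,\bR)$ such that $\ELL$ and $\R$
consist exactly of the arrows underlying $\bL$-maps and $\bR$-maps.
\end{Prop}
\begin{proof}
Let $\J$ be the $\infty$-category of arrows $f$ equipped with a section $\sigma$ of
$\epsilon_f$. It is the pullback of $\Fun(\Delta^2,\Ar) \to \Fun(\Lambda^2_2,\Ar)$ along the
accessible functor $f \mapsto (Lf \to f \xleftarrow{1} f)$. So $\J$ and $\J \to \Ar$ are
accessible \cite[5.4.6.6]{HTT}. By Lemma \ref{dense} and Theorem \ref{mainthm}, $\bR = \ro\J$ is
the right half of an accessible a.w.f.s.

The objects of $\J$ lie over exactly the maps in $\ELL$. Hence every $\bR$-map lies in $\R$.
Conversely, \eqref{section} is natural in $(f,\sigma)$, and so makes each $r \in \R$ into an
$\bR$-map. It follows that every $\bL$-map lies in $\ELL$, and the functor $\J \to \bL_1$ gives
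the converse.
\end{proof}

\section{Applications}

\pgph Our first application uses both sides of Theorem \ref{duality}. For ordinary categories it
is found in \cite{BG1, HKRS, GKR}, where it is the basis for the construction of left-induced
and injective model structures.

\begin{Prop}
Let $P \colon \C \rightleftarrows \D \colon Q$ be an adjunction between presentable
$\infty$-categories.
\begin{enumerate}[(i)]
\item If $(\bL,\bR)$ is an accessible a.w.f.s.\ on $\D$, then $\bL \times_{\Sq(\D)} \Sq(\C)$ is
  the left half of an accessible a.w.f.s.\ on $\C$.
\item If $(\bL,\bR)$ is an accessible a.w.f.s.\ on $\C$, then $\bR \times_{\Sq(\C)} \Sq(\D)$ is
  the right half of an accessible a.w.f.s.\ on $\D$.
\end{enumerate}
In particular, if $(\ELL,\R)$ is a w.f.s.\ on $\D$ with an accessible functorial factorisation,
then $P^{-1}\ELL$ is the left class of such a w.f.s.\ on $\C$. The same holds for right classes
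and $Q^{-1}$.
\end{Prop}
\begin{proof}
In (i), the pullback $\bL'$ is a left-connected double $\infty$-category on $\C$. The functor
$V \colon \bL'_1 \to \Ar$ is conservative. It creates totalisations of $V$-split cosimplicial
objects, because $P$ preserves splittings. Finally, $\bL'_1$ is a pullback of presentable
$\infty$-categories along cocontinuous functors, so $V$ has an accessible right adjoint. Now
apply the monadicity theorem and Theorem \ref{duality}.

In (ii), $\bR_1$ is presentable, being an accessible localisation of the presentable
$\infty$-category $\Gl(\bJ)$ for some small $\bJ$. The argument is then the same, using
pullbacks along right adjoints \cite[5.5.3.18]{HTT}. The last assertions follow on choosing the
a.w.f.s.\ as in Proposition \ref{accwfs}.
\end{proof}

\pgph Our second application is to a class of maps whose definition involves non-invertible
$2$-cells. Let $\bR_1 \subset \Cat^{\mathbf 2}$ consist of the cartesian fibrations and the
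squares which preserve cartesian maps. If $p$ and $q$ are composable cartesian fibrations, a map
is $qp$-cartesian just when it is $p$-cartesian and has $q$-cartesian image. So we obtain a
double $\infty$-category $\bR \subset \Sq(\Cat)$, which is plainly right-connected, and whose
forgetful functor $U$ is conservative.

A map $p \to p'$ of $\bR_1$ with codomain part $v \colon Y \to Y'$ is a map $p \to v^*p'$ of
cartesian fibrations over $Y$. Hence free objects and geometric realisations formed over a fixed
$Y$ retain their universal properties in $\bR_1$. By \cite[Theorem 1.2]{GHN}, the free cartesian
fibration on $g \colon X \to Y$ is $Y \downarrow g \to Y$. By \cite[Theorem 1.1]{GHN}, colimits
of cartesian fibrations over $Y$ are computed in $\Cat/Y$. So Remark \ref{fibrewise} applies,
and the cartesian fibrations are the right maps of an a.w.f.s.\ with factorisation
$X \to Y \downarrow g \to Y$.

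This factorisation preserves filtered colimits. By Theorem \ref{mainthm}, there is therefore a
small system $\bJ$ in $\Cat$ such that the space of coherent liftings of a functor $p$ against
$\bJ$ is contractible if $p$ is a cartesian fibration, and empty otherwise.

\pgph Lastly, we obtain the notion of weak morphism proposed in \cite{Garner} and developed in
\cite{BG2}. Let $(\bL,\bR)$ be an a.w.f.s.\ on an $\infty$-category with an initial object $0$.
Its comonad preserves the arrows with domain $0$, and so restricts to a comonad $\mathsf Q$ on
$\C$ with $\mathsf QX = K(0 \to X)$. A \emph{weak morphism} from $X$ to $Y$ is a map
$\mathsf QX \to Y$, and weak morphisms compose coherently in the Kleisli $\infty$-category of
$\mathsf Q$.

The space $\C(\mathsf QX,Y)$ is the classifying space of the $\infty$-category of spans
$X \leftarrow Z \to Y$ whose left leg is an $\bR$-map. Indeed, form $\bE_0$ as in \S\ref{defE}
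for the arrow $0 \to X$. The spans form the right fibration over $\bE_0$ classified by
$z \mapsto \C(z_0,Y)$, and the colimit of this presheaf is its value at the initial object
$q_0$.

\appendix
\section{Free does not imply algebraically-free}

This Appendix concerns ordinary categories. By Examples \ref{catofarrows} and \ref{exs}(ii), the
notions of Definition \ref{deffree} are here those of \cite{Garner}.

\begin{Thm}\label{counter}
There is a locally small, complete and cocomplete category $\C$, and a set $J$ of two maps in
it, such that the free a.w.f.s.\ on $J$ exists but is not algebraically-free on $J$.
\end{Thm}

\pgph An object $X$ of $\C$ consists of a profinite $\Ft$-vector space $V_X$ of
\emph{vertices}; a set $E_X$ of \emph{edges}, with an involution $e \mapsto \bar e$ and a
distinguished element $o$; and functions $s,t \colon E_X \to V_X$ such that
\[
  s(\bar e) = s(e)\text, \qquad t(e) + t(\bar e) = s(e)\text, \qquad s(o) = t(o) = 0\text.
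\]
A morphism is a continuous linear map on vertices together with a function on edges, preserving
all the structure. Thus an object is a map $E \to V \times V$ of pointed sets with involution,
where $V \times V$ has base point $(0,0)$ and involution $(v,w) \mapsto (v,v+w)$. As
$V \mapsto V \times V$ preserves limits, this comma category is complete and cocomplete, with
limits and colimits computed on vertices and edges separately.

Write $V^\flat$ for the object with vertex space $V$ and just two edges $o \neq \bar o$. Then
$O = 0^\flat$ is initial, and $\Ft^\flat$ represents the set of vertices. The set of edges is
represented by the object $B$ with four edges $o, \bar o, e, \bar e$ and with vertex space
having basis $s(e), t(e)$. Let $j \colon \Ft^\flat \to B$ pick out $s(e)$, and let $J$ consist
of $j$ and its codiagonal.

A map $X \to Y$ is weakly right orthogonal to $J$ just when $E_X \to V_X \times_{V_Y} E_Y$ is
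bijective, where the pullback is formed using $s$. We then call it a \emph{covering}. Since
fillers against a covering are unique, $(\ro J)_1$ is the full subcategory of $\Ar$ on the
coverings. We call a covering \emph{injective} if it is injective on vertices.

\pgph\label{noninj} Not every covering is injective. Take $V_X = \Ft$ and
$E_X = \Ft \times \Ft$, with
\[
  o = (0,0)\text, \qquad \overline{(v,i)} = (v,i+1)\text, \qquad s(v,i) = v\text, \qquad
  t(v,i) = iv\text.
\]
The map $X \to O$ sending $(v,0)$ to $o$ and $(v,1)$ to $\bar o$ is a covering. Nonetheless, a
diagonal argument shows that no w.f.s.\ can make use of such maps.

\begin{Prop}\label{diagonal}
If $(\ELL,\R)$ is a w.f.s.\ on $\C$ with $J \subseteq \ELL$, then every map in $\R$ is an
injective covering.
\end{Prop}
\begin{proof}
Every map in $\R$ is a covering. Suppose one is not injective. Pulling it back to $O$, we obtain
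$p \colon X \to O$ in $\R$ with $V_X \neq 0$, say $V_X \cong \Ft^\mu$. For $n \in V_X$, let
$d_n$ be the edge over $o$ with source $n$. If $n \neq 0$, then $t(d_n) \neq t(\bar d_n)$.

Choose an infinite $\nu \geqslant \mu$, put $A = (\Ft^\nu)^\flat$, and factor the unique map
$A \to O$ as
\[
  A \xrightarrow{\ l\ } K \xrightarrow{\ q\ } O\text, \qquad l \in \ELL,\ q \in \R\text.
\]
For $v \in V_K$, let $e_v$ be the edge over $o$ with source $v$. The edges $e_v$ and $\bar e_v$
are distinct and exhaust $E_K$, and $e_0 = o$. So each subset $c \subseteq V_K \setminus \{0\}$
defines a morphism $q_c \colon K \to O$, which sends $e_v$ to $\bar o$ if $v \in c$ and to $o$
otherwise. For every continuous linear $u \colon \Ft^\nu \to V_X$, the square
$(u,q_c) \colon l \to p$ commutes, and so has a filler $K \to X$.

The maps $u$ separate points, so $l$ is injective on vertices. Hence $V_K \cong \Ft^\kappa$ with
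$\kappa \geqslant \nu$. There are $\kappa$ continuous functionals on $V_K$, so the set $H$ of
non-zero continuous linear maps $V_K \to V_X$ has at most $\kappa^\mu \leqslant 2^\kappa$
elements. Each $h \in H$ is non-zero on $2^\kappa$ vectors. By transfinite recursion we may
therefore choose distinct vectors $v_h$, for $h \in H$, with $h(v_h) \neq 0$. Put
\[
  c = \{\, v_h \mid h \in H \text{ and } h(t(e_{v_h})) = t(d_{h(v_h)}) \,\}\text.
\]

Take any $u \neq 0$ and a filler of $(u,q_c)$. Its action on vertices is some $h \in H$. Write
$v = v_h$ and $n = h(v) \neq 0$. If $v \notin c$, the filler sends $e_v$ to $d_n$; so
$h(t(e_v)) = t(d_n)$, and $v \in c$. If $v \in c$, it sends $e_v$ to $\bar d_n$; so
$h(t(e_v)) = t(\bar d_n) \neq t(d_n)$, and $v \notin c$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The injective coverings contain the identities and are closed under composition. With all the
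squares between them, they form a right-connected double category $\bM$ on $\C$.

We check that $\bM_1$ is reflective in $\Ar$. Given $g \colon X \to Y$, let $W$ be the smallest
closed subspace of $V_Y$ which contains $g(V_X)$, and contains $t(e)$ whenever it contains
$s(e)$. Together with all the edges whose source lies in $W$, it defines an injective covering
$Y_W \to Y$ through which $g$ factors. Given a square from $g$ to an injective covering
$X' \to Y'$, the inverse image of $V_{X'}$ in $V_Y$ is a closed subspace with the same two
properties, and so contains $W$. Hence the square factors through $Y_W \to Y$, and it does so
uniquely because $X' \to Y'$ is monic.

So $\bM$ is the right half of an a.w.f.s., and we have an inclusion $\bM \to \ro J$. Let
$(\bL',\bR')$ be any a.w.f.s. Both $\Map(\bR',\bM)$ and $\Map(\bR',\ro J)$ are empty or
contractible, since $\bM$ and $\ro J$ are full in $\Sq(\C)$. If the second is non-empty, then
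$J$ lies in the underlying left class of $(\bL',\bR')$. By Proposition \ref{diagonal}, the first
is then non-empty too. Thus \eqref{freeR} is an equivalence, and our a.w.f.s.\ is free on $J$.
It is not algebraically-free on $J$, because the covering of \S\ref{noninj} is a $\ro J$-map but
not an $\bM$-map.
\end{proof}

\end{document}
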